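\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Numerically split vector bundles]{Numerically split vector
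bundles on multiprojective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A vector bundle on a multiprojective space is numerically split if
it has the cohomology table of a direct sum of line bundles. We
prove that a numerically split bundle of rank at most
$\lceil 3n^2/4\rceil$ splits, where $n$ is the least dimension of a
factor. No hypothesis is made on the degrees of the line bundles,
and some bound on the rank is necessary. On a product of two
projective spaces we characterize, in all ranks, the direct summands
of numerically split bundles, and we classify their cohomology
tables up to line bundles by a single Laurent polynomial.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Horrocks \cite{Ho} proved that the direct sums of line bundles are
the only vector bundles on $\PP^n$ without intermediate cohomology.
One can read this theorem in two ways. It says that splitting
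follows from the vanishing of certain cohomology groups. It also
says that a split bundle is determined by its cohomology table, that
is, by the dimensions of the cohomology groups of all its twists.

The first reading was carried over to quadrics and Grassmannians by
Ottaviani \cite{O}, and to multiprojective spaces by Costa and
Mir\'o-Roig \cite{CMR} and by Ballico and Malaspina \cite{BM}. On a
multiprojective space, however, the line bundles themselves have
intermediate cohomology. As is pointed out in \cite{CMR}, the
vanishing conditions found there are sufficient for splitting but
not necessary. The second reading gives a condition which every
split bundle satisfies. Let us call a vector bundle \emph{numerically
split} if it has the cohomology table of a direct sum of line
bundles. Eisenbud, Erman and Schreyer \cite{EES} proved that such a
bundle splits when the degrees of the line bundles form a chain for
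the componentwise order. Their theorem was extended, under a similar
ordering hypothesis, to toric varieties of Picard rank two by Brown
and Sayrafi \cite{BS}, and to all smooth projective toric varieties
by Sayrafi \cite{S}. These papers leave open what happens when the
degrees are not comparable.

Our first aim is a splitting criterion which puts no condition on
the degrees.

\vspace{2mm}\noindent{\bf Theorem A} (Theorem \ref{mainsplit} and
Corollary \ref{sharp}){\bf .} {\em Let
$X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and $n=\min n_k$. Every
numerically split bundle on $X$ of rank at most
$\lceil 3n^2/4\rceil$ splits. If $r\ge 2$, there is a numerically
split bundle of rank $\binom{2n+2}{n+1}$ which does not split.}
\vspace{2mm}

So the numerical form of Horrocks' theorem holds up to a rank which
is quadratic in $n$, but not in all ranks. Our second aim is to find
out what the cohomology table does detect when the rank is
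arbitrary. For two factors the answer is complete.

\vspace{2mm}\noindent{\bf Theorem B} (Theorem \ref{mainsummand}){\bf .}
{\em Let $1\le n\le m$. A vector bundle $E$ on $\PP^n\times\PP^m$ is
a direct summand of a numerically split bundle if and only if
\begin{itemize}
\item[(a)] $H^i_*(E)=0$ for $0<i<n$ and for $m<i<n+m$;
\item[(b)] the restrictions of $E$ to the fibers
$\{x\}\times\PP^m$ are all isomorphic to one split bundle;
\item[(c)] the restrictions of $E$ to the fibers
$\PP^n\times\{y\}$ are isomorphic to one split bundle for all $y$
outside a closed subset of codimension at least $n+1$.
\end{itemize}
Up to adding split bundles, the cohomology tables of these bundles
are classified by an additive invariant
$\delta(E)\in\ZZ[s^{\pm1},t^{\pm1}]$, which takes every value.}
\vspace{2mm}

On the quadric surface, for instance, these summands are exactly the
bundles without jumping lines. As a by-product we obtain a quadratic
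lower bound for the middle Betti number of a bigraded module of
finite length (Theorem \ref{betti}).

The results fall short of a full solution in two respects. We do not
determine the least rank of a numerically split bundle which does
not split. To show that it is $\binom{2n+2}{n+1}$ would prove a case
of the Buchsbaum--Eisenbud--Horrocks conjecture. We also have no
analogue of Theorem B for three or more factors.

\vspace{2mm}

The paper is organized as follows. Section 2 contains the
definitions and the two splitting theorems on $\PP^n$ which we use,
those of Horrocks and of Evans and Griffith. In section 3 we compare
the two ends of a row of the cohomology table, and we show that
their difference measures the jumping of cohomology on fibers
(Proposition \ref{key}). In section 4 we combine this with the
relative Harder--Narasimhan filtration, a standard tool for uniform
bundles \cite{OSS}, and we prove the splitting criterion. Section 5
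is devoted to Theorem B. In section 6 we give the application to
Betti numbers and state the remaining questions.

\vskip 4mm\noindent{\bf Notation.} We work over $\CC$. Throughout,
$X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ with
$1\le n=n_1\le\cdots\le n_r$. For $a\in\ZZ^r$ we put
$E(a)=E\otimes\cO_X(a)$ and $H^i_*(E)=\bigoplus_aH^i(E(a))$. When
$r\ge2$ we write $X=\PP^n\times Y$, we let $p:X\to\PP^n$ be the
projection, and we denote by $E_x$ the restriction of $E$ to
$\{x\}\times Y$. A bundle {\bf splits} if it is a direct sum of line
bundles. The zero polynomial has degree $-\infty$ and the empty set
has infinite codimension.

\section{Preliminaries}

We fix here the terminology and quote the results needed later.

\begin{definition}
The {\bf cohomology table} of a vector bundle $E$ on $X$ is the
function $(i,a)\mapsto h^i(E(a))$ on $\ZZ\times\ZZ^r$. We say that
$E$ is {\bf numerically split} if its cohomology table is that of a
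split bundle.
\end{definition}

\begin{remark}\label{basic}
(1) If $F=\bigoplus_j\cO_X(-c^j)$, then
\[\sum_ah^0(F(a))\,t^a=\frac{\sum_jt^{c^j}}{\prod_k(1-t_k)^{n_k+1}}.\]
So a split bundle is determined, among split bundles, by the numbers
$h^0(F(a))$. By Serre duality it is also determined by the numbers
$h^{\dim X}(F(a))$.

(2) By Serre duality, if $E$ and $F$ have the same cohomology table,
so do $E^*$ and $F^*$.

(3) By the Krull--Schmidt theorem, a direct summand of a split
bundle splits.
\end{remark}

\begin{theorem}[Horrocks \cite{Ho}; Grothendieck for $n=1$]\label{horrocks}
A vector bundle $G$ on $\PP^n$ splits if and only if $H^i_*(G)=0$
for $0<i<n$.
\end{theorem}

\begin{theorem}[Evans--Griffith \cite{EG}]\label{eg}
A vector bundle $G$ of rank $\rho\le n$ on $\PP^n$ splits if
$H^l_*(G)=0$ for $0<l<\rho$. In particular, if $1\le i\le n-1$ and
$G$ is a non-split bundle with $H^l_*(G)=0$ for $0<l<i$, then
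$\rank G\ge i+1$.
\end{theorem}

\begin{notation}\label{ends}
Let $K$ be a bounded complex of vector bundles on $\PP^e$, with dual
complex $K^\vee$ and cohomology sheaves $\cH^i(K)$. We write
$h^i(K(t))$ for the dimensions of the hypercohomology groups and we
put
\[P_i^+(t)=\chi\bigl(\cH^i(K)(t)\bigr),\qquad
P_i^-(t)=(-1)^e\chi\bigl(\cH^{-i}(K^\vee)(-t-e-1)\bigr).\]
By Serre vanishing and Serre duality,
\begin{equation}\label{tails}
\begin{aligned}
P_i^+(t)&=h^i(K(t))&&\text{for } t\gg0,\\
P_i^-(t)&=(-1)^eh^{i+e}(K(t))&&\text{for } t\ll0.
\end{aligned}
\end{equation}
Note that $P_i^+=0$ if and only if $\cH^i(K)=0$, and that $P_i^-=0$
if and only if $\cH^{-i}(K^\vee)=0$.
\end{notation}

\begin{example}\label{splitends}
Let $f:X\to\PP^e$ be the projection to one factor and let $E$ be a
vector bundle on $X$. Then $Rf_*E$ is represented by a bounded
complex $K$ of vector bundles, and $K\otimes\CC(z)$ computes the
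cohomology of $E$ on the fiber over $z$. By (\ref{tails}), the
polynomials $P_i^\pm$ depend only on the cohomology table of $E$. If
$E$ splits, $Rf_*E$ is a direct sum of shifted line bundles, and
$P_i^+=P_i^-$ for every $i$.
\end{example}

\section{The two ends of a cohomology table}

Suppose that the first cohomology sheaf of a complex is followed by
a gap of length $l$. We will see that the difference between the two
polynomials attached to it detects jumps in codimension $l$, with no
possible cancellation.

\begin{proposition}\label{key}
Let $K$ be a bounded complex of vector bundles on $\PP^e$, and let
$c$ and $l\ge1$ be integers. Assume that
\[P_i^-=0\ \text{ for } i<c+l,\ i\ne c,\qquad
P_i^+=0\ \text{ for } c<i<c+l.\]
Put $C=\cH^{-c}(K^\vee)$ and let $W\subset\PP^e$ be the closed set
where $C$ is not locally free. Then:
\begin{enumerate}
\item $h^c(K\otimes\CC(z))=\dim C\otimes\CC(z)$ for every
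$z\in\PP^e$.
\item $\codim W>l$ if and only if $\deg(P_c^+-P_c^-)<e-l$.
\item Let $l\le l'\le\infty$ and assume that $P_i^-=0$ for
$c<i<c+l'$. If $z\notin W$, then $H^i(K\otimes\CC(z))=0$ for
$i<c+l'$, $i\neq c$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a shift we may take $c=0$. The sheaves $\cH^i(K^\vee)$ vanish
for $i>0$ and for $-l<i<0$. So there is a distinguished triangle
\begin{equation}\label{triangle}
D\longrightarrow K^\vee\longrightarrow C\longrightarrow D[1]
\end{equation}
in which $D$ has cohomology only in degrees $\le-l$. Under the
hypothesis of (3) it has cohomology only in degrees $\le-l'$. Taking
the derived fiber of (\ref{triangle}) at $z$ and dualizing, we
obtain (1) and (3).

To prove (2), we dualize (\ref{triangle}). Since $R\sHom(D,\cO)$ has
cohomology only in degrees $\ge l$, we get
$\sExt^j(C,\cO)\cong\cH^j(K)$ for $j<l$. Hence
\[P_0^+(t)=\chi\bigl(\sHom(C,\cO)(t)\bigr)\quad\text{and}\quad
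\sExt^j(C,\cO)=0\ \text{ for } 0<j<l.\]
On the other hand, Serre duality gives
\[P_0^-(t)=(-1)^e\chi\bigl(C(-t-e-1)\bigr)=
\sum_{j\ge0}(-1)^j\chi\bigl(\sExt^j(C,\cO)(t)\bigr).\]
Therefore
\[P_0^-(t)-P_0^+(t)=\sum_{j\ge l}(-1)^j
\chi\bigl(\sExt^j(C,\cO)(t)\bigr),\]
and $W$ is the union of the supports of the sheaves in this sum. The
support of $\sExt^j(C,\cO)$ has codimension at least $j$. So each of
the two conditions in (2) says that the support of $\sExt^l(C,\cO)$
has codimension greater than $l$.
\end{proof}

The first consequence concerns products of two projective spaces.

\begin{corollary}\label{jump}
Let $E$ be a vector bundle on $\PP^l\times\PP^e$, $l,e\ge1$, and let
$f$ be the projection to $\PP^e$. For $a\in\ZZ$, let $P^\pm_{i,a}$
be the polynomials of $Rf_*E(a,0)$. Assume that $P^\pm_{i,a}=0$ for
$0<i<l$ and all $a$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] Outside a closed subset of $\PP^e$ of codimension greater
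than $l$, the restrictions of $E$ to the fibers of $f$ are
isomorphic to one split bundle.
\item[(ii)] $\deg(P^+_{0,a}-P^-_{0,a})<e-l$ for all $a$.
\end{itemize}
If they hold for $E$, they hold for every direct summand of $E$.
\end{corollary}

\begin{proof}
Since the fibers have no cohomology in negative degrees,
$P^-_{i,a}=0$ for $i<0$. So Proposition \ref{key} applies with
$c=0$. Let $C_a$ and $W_a$ be the corresponding sheaf and closed
set. By part (1), the complement of $W_a$ is the largest open set on
which $h^0$ of $E(a,0)$ on the fibers is constant. Thus $W_a$ is
empty for $|a|\gg0$, and $W=\bigcup_aW_a$ is closed. By part (2),
condition (ii) means that $\codim W>l$.

Over the complement of $W$, the restrictions of $E$ split by part
(3) and Theorem \ref{horrocks}, and they are isomorphic to each
other by Remark \ref{basic} (1). Conversely, a closed set as in (i)
contains $W$. This proves the equivalence. A direct summand of $E$
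satisfies the same vanishing hypothesis, and its sheaves $C_a$ are
direct summands of those of $E$. This gives the last assertion.
\end{proof}

With more factors we would like to argue by induction, restricting
to the fibers of $p$. Proposition \ref{key} controls only part of
the cohomology table of a special fiber. We now single out a part
which is preserved.

\begin{definition}\label{initial}
For $J\subset\{1,\dots,r\}$ put $n_J=\sum_{k\in J}n_k$ and
$\nu_J=\min_{k\notin J}n_k$, the minimum of the empty set being
$\infty$. Let $F$ be a split bundle on $X$. We call $a\in\ZZ^r$
{\bf $J$-negative} for $F$ if $a_k+\beta_k<0$ for every $k\in J$ and
every summand $\cO_X(\beta)$ of $F$. A vector bundle $E$ {\bf agrees
initially} with $F$ if
\[h^i(E(a))=h^i(F(a))\]
for every $J$, every $J$-negative $a$ and every $i<n_J+\nu_J$.
\end{definition}

By the K\"unneth formula, the numbers $h^i(F(a))$ in this definition
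vanish unless $i=n_J$. Taking $J=\emptyset$, we see that a bundle
$E$ which agrees initially with $F$ satisfies
\begin{equation}\label{empty}
h^0(E(a))=h^0(F(a))\ \text{ for all } a,\qquad
H^i_*(E)=0\ \text{ for } 0<i<n.
\end{equation}

\begin{proposition}\label{fibers}
Let $r\ge2$. If $E$ agrees initially with a split bundle $F$, then
$E_x$ agrees initially with $F_x$ for every $x\in\PP^n$.
\end{proposition}

\begin{proof}
Let $J\subset\{2,\dots,r\}$ and let $b\in\ZZ^{r-1}$ be $J$-negative
for $F_x$. Put $c=n_J$ and $l'=\nu_{J\cup\{1\}}$. Since $n$ is the
least dimension of a factor, $\nu_J=n\le l'$. We have to show that
$h^i(E_x(b))=h^i(F_x(b))$ for $i<c+l'$.

Consider $K=Rp_*E(0,b)$ and $K_F=Rp_*F(0,b)$. The twist $(t,b)$ is
$J$-negative for every $t$. So $K$ and $K_F$ have the same
polynomials $P_i^+$ for $i<c+n$. For $t\ll0$ it is also
$(J\cup\{1\})$-negative, and then $h^j(K(t))=h^j(K_F(t))$ for
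$j<c+n+l'$. So $K$ and $K_F$ have the same polynomials $P_i^-$ for
$i<c+l'$. For $K_F$ we have $P_i^+=P_i^-$ by Example
\ref{splitends}, and these polynomials vanish for $i<c+l'$,
$i\neq c$.

Hence Proposition \ref{key} applies to $K$ with $l=e=n$, and
$P_c^+=P_c^-$. By part (2), the sheaf $C$ is locally free on all of
$\PP^n$. By part (3), $H^i(E_x(b))=0$ for $i<c+l'$, $i\ne c$. By
part (1), $h^c(E_x(b))=\rank C$. This rank is $n!$ times the
coefficient of $t^n$ in $P_c^-$, which is the same for $K$ and for
$K_F$. So it equals $h^c(F_x(b))$.
\end{proof}

\section{A splitting criterion on multiprojective spaces}

We first treat bundles which are already known to split on every
fiber of $p$. If such a bundle does not split, its relative
Harder--Narasimhan filtration must have at least $n-1$ non-split
pieces, and Theorem \ref{eg} applies to each of them.

\begin{proposition}\label{rank}
Let $r\ge2$ and let $E$ be a vector bundle on $X=\PP^n\times Y$.
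Assume that the bundles $E_x$ are all isomorphic to one split
bundle, and that $H^i_*(E)=H^i_*(E^*)=0$ for $0<i<n$. If $E$ does
not split, then
\[\rank E\ge\lceil 3n^2/4\rceil+1.\]
\end{proposition}

\begin{proof}
For $n=1$ this only says that $\rank E\ge2$. So let $n\ge2$. Then
$H^1$ vanishes for all line bundles on $X$ and on $Y$.

Write $E_x\cong\bigoplus_{j=1}^N\cO_Y(\beta^j)^{\mu_j}$ with
$\mu_j>0$ and with $\beta^1,\dots,\beta^N$ strictly decreasing in
the lexicographic order. Thus $H^0(\cO_Y(\beta^l-\beta^j))=0$ for
$l>j$. By cohomology and base change, $G_1=p_*E(0,-\beta^1)$ is a
vector bundle of rank $\mu_1$, and $G_1\boxtimes\cO_Y(\beta^1)$ is a
subbundle of $E$ whose quotient restricts to
$\bigoplus_{j>1}\cO_Y(\beta^j)^{\mu_j}$ on every fiber. Continuing
in this way, we get a filtration by subbundles
\[0=E^0\subset E^1\subset\cdots\subset E^N=E,\qquad
E^j/E^{j-1}\cong G_j\boxtimes\cO_Y(\beta^j),\]
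where the $G_j$ are nonzero vector bundles on $\PP^n$. For $0<i<n$
we put
\[T_i=\{\,j\mid H^i_*(G_j)\ne0\,\}.\]

Fix $j$ and let $A=p_*E(0,-\beta^j)$. The factors of $Y$ have
dimension at least $n$, so $R^ip_*E(0,-\beta^j)=0$ for $0<i<n$. The
Leray spectral sequence gives
\[H^i(A(t))=H^i(E(t,-\beta^j))=0\quad\text{for } 0<i<n
\text{ and all } t.\]
Now twist the filtration by $\cO_Y(-\beta^j)$ and apply $p_*$. All
the graded pieces have $R^1p_*=0$, and those of index greater than
$j$ have $p_*=0$. We obtain an exact sequence
\[0\longrightarrow A'\longrightarrow A\longrightarrow G_j
\longrightarrow0\]
in which $A'$ is an iterated extension of copies of the bundles
$G_l$, $l<j$. Hence $H^i_*(G_j)$ injects into $H^{i+1}_*(A')$ for
$0<i<n$. It follows that $G_1$ splits, and that
\begin{equation}\label{up}
\text{if } j\in T_i \text{ and } i\le n-2, \text{ then some } l<j
\text{ belongs to } T_{i+1}.
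\end{equation}
The same argument applies to $E^*$, whose graded pieces are the
bundles $G_j^*\boxtimes\cO_Y(-\beta^j)$ in the reverse order. Using
Serre duality on $\PP^n$, we find that $G_N$ splits, and that
\begin{equation}\label{down}
\text{if } j\in T_i \text{ and } i\ge2, \text{ then some } l>j
\text{ belongs to } T_{i-1}.
\end{equation}

If all the $G_j$ split, then $E$ is an iterated extension of line
bundles, and it splits. So some $T_i$ is not empty. By (\ref{up})
and (\ref{down}), none of them is empty, and the numbers
$u_i=\min T_i$ and $v_i=\max T_i$ satisfy
\[u_1>u_2>\cdots>u_{n-1},\qquad v_1>v_2>\cdots>v_{n-1}.\]
The non-split bundle $G_{u_i}$ therefore has $H^l_*=0$ for $0<l<i$,
and Theorem \ref{eg} gives $\rank G_{u_i}\ge i+1$. In the same way,
$G_{v_i}$ has $H^l_*=0$ for $i<l<n$, and Theorem \ref{eg}, applied
to its dual, gives $\rank G_{v_i}\ge n-i+1$.

Let $h=\lfloor n/2\rfloor$. Since $v_h\ge u_h$, and since $G_1$ and
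$G_N$ split, the indices
\[N,\ v_1,\dots,v_h,\ u_{h+1},\dots,u_{n-1},\ 1\]
are strictly decreasing. Adding the ranks of the corresponding
pieces, we get
\[\rank E\ge2+\sum_{i=1}^{n-1}\bigl(\max(i,n-i)+1\bigr).\]
The sum of the numbers $\max(i,n-i)$ is $3h^2-2h$ for $n=2h$, and
$3h^2+h$ for $n=2h+1$. In both cases it equals
$\lceil3n^2/4\rceil-n$, and the bound follows.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{mainsplit}
Let $X=\PP^{n_1}\times\cdots\times\PP^{n_r}$ and $n=\min n_k$. Let
$E$ be a vector bundle on $X$ of rank at most $\lceil3n^2/4\rceil$.
If $E$ has the cohomology table of a split bundle $F$, then
$E\cong F$.
\end{theorem}

\begin{proof}
By Remark \ref{basic} (2), $E$ agrees initially with $F$, and $E^*$
agrees initially with $F^*$. We prove the theorem under this weaker
hypothesis, by induction on $r$. In view of (\ref{empty}) and Remark
\ref{basic} (1), it is enough to show that $E$ splits.

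For $r=1$ this follows from (\ref{empty}) and Theorem
\ref{horrocks}. Let $r\ge2$. By Proposition \ref{fibers}, applied to
$E$ and to $E^*$, the weaker hypothesis holds for $E_x$ and $F_x$,
for every $x\in\PP^n$. The rank bound also holds on $Y$, because
$n_2\ge n$. By induction $E_x\cong F_x$ for every $x$. By
(\ref{empty}), applied to $E$ and to $E^*$, all the hypotheses of
Proposition \ref{rank} are satisfied. Hence $E$ splits.
\end{proof}

\section{Numerically split bundles on a product of two projective spaces}

In this section $X=\PP^n\times\PP^m$ with $1\le n\le m$, and the
rank is arbitrary. We denote by $q$ the projection to $\PP^m$. The
labels (a), (b) and (c) refer to the conditions of Theorem B. We
begin with their necessity.

\begin{proposition}\label{necessary}
Every direct summand of a numerically split bundle on $X$ satisfies
{\rm (a)}, {\rm (b)} and {\rm (c)}.
\end{proposition}

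\begin{proof}
Let $G$ be numerically split. It has cohomology only in the degrees
$0$, $n$, $m$ and $n+m$, so its summands satisfy (a). For either
projection, the polynomials $P^\pm_{i,a}$ of $G$ are those of a
split bundle. Hence $G$ satisfies the hypothesis of Corollary
\ref{jump}, and $P^+_{0,a}=P^-_{0,a}$ for all $a$. So condition (i)
of that corollary holds for every summand of $G$. For the projection
$q$ this is (c). For $p$ it is (b), because a closed subset of
$\PP^n$ of codimension greater than $m$ is empty.
\end{proof}

For the converse we encode the cohomology table by direct images.

\begin{lemma}\label{leray}
Let $E$ satisfy {\rm (b)}. Then $A_b=p_*E(0,b)$ and
$B_b=R^mp_*E(0,b)$ are vector bundles on $\PP^n$, with $A_b=0$ for
$b\ll0$ and $B_b=0$ for $b\gg0$, and
\begin{equation}\label{table}
h^i(E(a,b))=h^i(A_b(a))+h^{i-m}(B_b(a)).
\end{equation}
Moreover, $E$ satisfies {\rm (a)} if and only if all the $A_b$ and
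$B_b$ split.
\end{lemma}

\begin{proof}
The first assertions, and the vanishing of the other direct images,
follow from cohomology and base change. The only possible
differentials in the Leray spectral sequence go from $H^i(B_b(a))$
to $H^{i+m+1}(A_b(a))$, which is zero because $m\ge n$. This gives
(\ref{table}). The last assertion follows from (\ref{table}) and
Theorem \ref{horrocks}.
\end{proof}

\begin{notation}
Put $R=\ZZ[s^{\pm1}]$. To a split bundle
$G=\bigoplus_j\cO_{\PP^n}(-c_j)$ we attach $[G]=\sum_js^{c_j}\in R$.
For a bundle $E$ on $X$ satisfying (a) and (b) we define
\[f_E:\ZZ\longrightarrow R,\qquad f_E(b)=[A_b]+(-1)^m[B_b].\]
A function on $\ZZ$ with values in an abelian group is called a
polynomial of degree less than $d$ if its $d$-th difference
vanishes. For $E=\cO_X(-a,-c)$ we have
$f_E(b)=s^a\chi(\cO_{\PP^m}(b-c))$. So $f_E$ is a polynomial when
$E$ splits.
\end{notation}

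\begin{lemma}\label{shape}
Let $E$ satisfy {\rm (a)} and {\rm (b)}. There is a unique
decomposition
\[f_E=P_E+(1-s)^{n+1}g_E\]
in which $P_E:\ZZ\to R$ is a polynomial of degree at most $m$ and
$g_E:\ZZ\to R$ vanishes for $b\gg0$. For $b\ll0$ the function $g_E$
agrees with a polynomial. This polynomial has degree less than $m-n$
if and only if $E$ satisfies {\rm (c)}.
\end{lemma}

\begin{proof}
The bundle $E$ embeds in a split bundle and has a finite resolution
by split bundles. So there is an $a_0$ such that $H^0(E(a,b))=0$ for
$a\le-a_0$ and all $b$, and $H^n(E(a,b))=0$ for $a,b\ge a_0$. By
(\ref{table}), for $b\ge a_0$ the exponents which occur in $[A_b]$
lie in a finite interval independent of $b$. Moreover,
\[[A_b]=(1-s)^{n+1}\sum_ah^0(E(a,b))\,s^a,\]
and for each $a$ the function $h^0(E(a,b))$ is a polynomial of
degree at most $m$ for $b\gg0$. Hence $f_E$ agrees for $b\gg0$ with
a polynomial $P_E$ of degree at most $m$. The bundle $E^*$ also
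satisfies (a) and (b), and $B_b^*\cong p_*E^*(0,-b-m-1)$ by relative
duality. Hence $f_E$ agrees for $b\ll0$ with a polynomial $Q_E$.

The image of $f_E(b)$ in $R/(1-s)^{n+1}=K_0(\PP^n)$ is the class of
$Rp_*E(0,b)$. The Koszul complex of $\PP^m$ shows that this class is
a polynomial in $b$. It agrees with the image of $P_E(b)$ for
$b\gg0$, hence for all $b$. This gives the decomposition, and its
uniqueness is clear. For $b\ll0$, the function $g_E$ agrees with a
polynomial of the same degree as $Q_E-P_E$.

By (a), Corollary \ref{jump} applies to the projection $q$. Let
$\lambda_a:R\to\ZZ$ be the linear form given by
$\lambda_a(s^c)=h^0(\cO_{\PP^n}(a-c))$. From (\ref{tails}) and
(\ref{table}) we get
\[P^+_{0,a}=\lambda_a\circ P_E,\qquad P^-_{0,a}=\lambda_a\circ Q_E.\]
The forms $\lambda_a$ have no common kernel. So Corollary \ref{jump}
says that (c) holds if and only if $\deg(Q_E-P_E)<m-n$.
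\end{proof}

\begin{definition}
Let $E$ satisfy (a), (b) and (c). The {\bf defect} of $E$ is
\[\delta(E)=(-1)^{n+1}(1-t)^{m-n}\sum_{b\in\ZZ}g_E(b)\,t^b.\]
\end{definition}

By Lemma \ref{shape}, $\delta(E)$ belongs to
$\ZZ[s^{\pm1},t^{\pm1}]$. It vanishes for split bundles, and
\begin{equation}\label{additive}
\delta(E\oplus E')=\delta(E)+\delta(E'),\qquad
\delta(E(-a,-c))=s^at^c\,\delta(E).
\end{equation}

\begin{proposition}\label{defect}
Let $E$ and $E'$ satisfy {\rm (a)}, {\rm (b)} and {\rm (c)}. Then
$\delta(E)=\delta(E')$ if and only if there are split bundles $L$
and $L'$ such that $E\oplus L$ and $E'\oplus L'$ have the same
cohomology table.
\end{proposition}

\begin{proof}
By (\ref{table}) we have $h^0(A_b(a))=h^0(E(a,b))$ and
$h^n(B_b(a))=h^{n+m}(E(a,b))$. So the cohomology table determines
the split bundles $A_b$ and $B_b$, and hence the defect. This proves
one implication.

For the other one, recall that $[A_b]$ vanishes for $b\ll0$ and is a
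polynomial of degree at most $m$ for $b\gg0$. So
\[\kappa(E)=(1-t)^{m+1}\sum_b[A_b]\,t^b\]
is a Laurent polynomial in $s$ and $t$. It is additive in $E$, and
$\kappa(\cO_X(-a,-c))=s^at^c$. After adding split bundles to $E$ and
$E'$ we may therefore assume that $\kappa(E)=\kappa(E')$. Then $E$
and $E'$ have the same bundles $A_b$, and $P_E=P_{E'}$.
Multiplication by $1-t$ is injective on series whose exponents in
$t$ are bounded above, so $\delta(E)=\delta(E')$ implies
$g_E=g_{E'}$. Thus $f_E=f_{E'}$, and $E$ and $E'$ also have the same
bundles $B_b$. We conclude by (\ref{table}).
\end{proof}

It remains to find bundles with defect $1$ and $-1$. Let
$x_0,\dots,x_n$ and $y_0,\dots,y_m$ be the coordinates of the two
factors. We use only the first $n+1$ of the $y_j$, and we define a
vector bundle $M$ of rank $2n+1$ by
\[0\longrightarrow M\longrightarrow
V=\cO_X(-1,0)^{n+1}\oplus\cO_X(0,-1)^{n+1}
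\xrightarrow{(x_0,\dots,x_n,y_0,\dots,y_n)}\cO_X\longrightarrow0.\]

\begin{proposition}\label{koszul}
Put $Z=\bigwedge^nM$ and $Z'=\bigwedge^{n+1}M$. Then $Z\oplus Z'$
has the cohomology table of the split bundle $\bigwedge^{n+1}V$.
Moreover, $\delta(Z)=1$ and $\delta(Z')=-1$.
\end{proposition}

\begin{proof}
We have $M_x\cong\cO^n\oplus\cO(-1)^{n+1}$ for every $x$, so $Z$ and
$Z'$ satisfy (b). Let $K=K(x)\otimes K(y)$ be the Koszul complex of
$V\to\cO_X$, with $K_j=\bigwedge^jV$. Here $K(x)$ and $K(y)$ are the
Koszul complexes on $x_0,\dots,x_n$ and on $y_0,\dots,y_n$. The
bundles $Z$ and $Z'$ are the image and the kernel of
$K_{n+1}\to K_n$. Over each open set $\{x_i\ne0\}$ of $\PP^n$ the
complex $K$ is contractible. So $p_*$ and $R^mp_*$ commute with
taking this image and this kernel, after any twist.

The complexes $p_*K(0,b)$ and $R^mp_*K(0,b)$, formed term by term,
are the tensor products of $K(x)$ with the complexes of vector
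spaces $H^0(K(y)(b))$ and $H^m(K(y)(b))$. Put
$u(b)=\dim\CC[y_{n+1},\dots,y_m]_b$. The first complex has homology
only in degree $0$, of dimension $u(b)$. By Serre duality and the
self-duality of $K(y)$, the second one has homology only in degree
$n+1$, of dimension $v(b)=u(n-m-b)$. A complex of vector spaces is
the direct sum of its homology and a contractible complex. Let us
call trivial a direct sum of complexes
$L\xrightarrow{\mathrm{id}}L$, with $L$ a line bundle. We obtain
\begin{align*}
p_*K(0,b)&\cong K(x)^{u(b)}\oplus(\text{trivial}),\\
R^mp_*K(0,b)&\cong K(x)[n+1]^{v(b)}\oplus(\text{trivial}),
\end{align*}
where $K(x)[n+1]$ lies in the homological degrees $n+1,\dots,2n+2$.

The differential from degree $n+1$ to degree $n$ is injective on
$K(x)$ and zero on $K(x)[n+1]$. So in every summand above, the image
and the kernel of this differential split, and their direct sum is
isomorphic to the term of degree $n+1$. Hence $Z\oplus Z'$ and
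$K_{n+1}$ have the same bundles $A_b$ and $B_b$. By (\ref{table})
they have the same cohomology table. By Propositions \ref{necessary}
and \ref{defect}, the defects of $Z$ and $Z'$ are defined and their
sum is zero.

We now compare the class in $R$ of the image with the alternating
sum of the terms of degree at least $n+1$. The two agree for $K(x)$
and for trivial complexes. For $K(x)[n+1]$ the image is zero and the
alternating sum is $(1-s)^{n+1}$. Therefore
\[f_Z(b)=\sum_{j\ge n+1}(-1)^{j-n-1}f_{K_j}(b)-
(-1)^m(1-s)^{n+1}v(b).\]
The sum over $j$ is a polynomial in $b$, and $v(b)=0$ for $b\gg0$.
So $g_Z=(-1)^{m+1}v$. Finally,
$\sum_bv(b)t^b=t^{n-m}(1-t^{-1})^{n-m}$, expanded in powers of
$t^{-1}$, and
\[\delta(Z)=(-1)^{n+1}(-1)^{m+1}(-1)^{m-n}=1.\qedhere\]
\end{proof}

We have now all the ingredients for the characterization.

\begin{theorem}\label{mainsummand}
Let $1\le n\le m$ and let $E$ be a vector bundle on
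$\PP^n\times\PP^m$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $E$ is a direct summand of a numerically split bundle.
\item[(ii)] $E$ satisfies {\rm (a)}, {\rm (b)} and {\rm (c)}.
\item[(iii)] $E\oplus E'$ is numerically split for some direct sum
$E'$ of twists of $\cO_X$, $Z$ and $Z'$.
\end{itemize}
The defect induces a bijection from the set of cohomology tables of
these bundles, taken up to adding tables of split bundles, onto
$\ZZ[s^{\pm1},t^{\pm1}]$. In particular, $E\oplus L$ is numerically
split for some split bundle $L$ if and only if $E$ satisfies
{\rm (ii)} and $\delta(E)=0$.
\end{theorem}

\begin{proof}
By (\ref{additive}) and Proposition \ref{koszul}, every Laurent
polynomial is the defect of a direct sum of twists of $Z$ and $Z'$.

$(i)\Rightarrow(ii)$ is Proposition \ref{necessary}, and
$(iii)\Rightarrow(i)$ is clear.

$(ii)\Rightarrow(iii)$. Choose a direct sum $E''$ of twists of $Z$
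and $Z'$ with $\delta(E'')=-\delta(E)$. Then $E\oplus E''$ has the
defect of a split bundle. By Proposition \ref{defect} there is a
split bundle $L$ such that $E\oplus E''\oplus L$ is numerically
split.

The remaining assertions follow from Proposition \ref{defect} and
the first sentence of the proof.
\end{proof}

For $n=m=1$ condition (a) is empty, and we get:

\begin{corollary}
A vector bundle on $\PP^1\times\PP^1$ is a direct summand of a
numerically split bundle if and only if its splitting type is
constant on each of the two rulings.
\end{corollary}

The second half of Theorem A also follows.

\begin{corollary}\label{sharp}
Let $r\ge2$ and $n=\min n_k$. On
$\PP^{n_1}\times\cdots\times\PP^{n_r}$ there is a numerically split
bundle of rank $\binom{2n+2}{n+1}$ which does not split.
\end{corollary}

\begin{proof}
On $\PP^{n_1}\times\PP^{n_2}$ the bundle $Z$ does not split, since
$\delta(Z)\ne0$. By Remark \ref{basic} (3), neither does
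$Z\oplus Z'$. Its pull-back to the whole product does not split
either, and it is numerically split by the K\"unneth formula.
\end{proof}

\begin{example}
(1) On $\PP^1\times\PP^1$ the non-split bundle $M\oplus M^*(-2,-2)$
has the cohomology table of
\[\cO(-2,0)\oplus\cO(-1,-1)^4\oplus\cO(0,-2).\]
So the ordering hypothesis in \cite{EES} cannot simply be dropped.

(2) The codimension in (c) cannot be increased. Let $m>n$. The
restriction of $M$ to $\PP^n\times\{y\}$ is
$\Omega^1_{\PP^n}\oplus\cO^{n+1}$ if $y_0=\cdots=y_n=0$, and it is
$\cO(-1)^{n+1}\oplus\cO^n$ otherwise. So the restriction of
$Z=\bigwedge^nM$ has $n+1$ independent sections in the first case
and only one in the second. It jumps exactly in codimension $n+1$.

(3) Condition (c) does not follow from (a) and (b). On
$\PP^1\times\PP^1$, a non-trivial extension of $\cO$ by $\cO(-2,1)$
restricts to $\cO\oplus\cO(1)$ on every fiber of $p$. It restricts
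to $\cO(-1)^2$ on every fiber of $q$ except one.
\end{example}

\section{Final comments}

The gap between the two ranks in Theorem A is tied to a classical
problem. Buchsbaum and Eisenbud \cite{BE} and Horrocks (see
\cite{Ha}) conjectured that a nonzero module $N$ of finite length
over a regular local ring of dimension $d$ has Betti numbers
$\beta_i(N)\ge\binom{d}{i}$. Walker \cite{W} proved, in
characteristic different from two, that their sum is at least $2^d$.
For a single Betti number, the syzygy theorem of \cite{EG} gives a
bound which is linear in $d$. For bigraded modules our results give
a quadratic bound in the middle degree.

\begin{theorem}\label{betti}
Let $n\ge1$, let $S=\CC[x_0,\dots,x_n,y_0,\dots,y_n]$ with its
standard bigrading, and let $N\ne0$ be a bigraded $S$-module of
finite length. Then there is a non-split numerically split bundle of
rank $\beta_{n+1}(N)$ on $\PP^n\times\PP^n$, and
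\[\beta_{n+1}(N)\ge2\lceil3n^2/4\rceil+2.\]
\end{theorem}

\begin{proof}
Let $F$ be the minimal bigraded free resolution of $N$, which has
length $2n+2$. Its sheafification $\widetilde F$ is an exact complex
of split bundles. Let $U$ and $U'$ be the image and the kernel of
$\widetilde F_{n+1}\to\widetilde F_n$. After inverting any $x_i$,
the complex $F$ becomes a bounded exact complex of bigraded free
modules, so it is contractible. Hence $U_x$ and $U'_x$ are summands
of split bundles. Their splitting types are alternating sums of
those of the $(\widetilde F_j)_x$, so $U$ and $U'$ satisfy (b). As
in Proposition \ref{koszul}, direct images under $p$ commute with
taking the image and the kernel.

The complex $p_*\widetilde F(0,b)$ is the sheafification of the part
of $F$ of degree $b$ in the $y_j$. This part is a free resolution
over $\CC[x_0,\dots,x_n]$. So it is the direct sum of a minimal
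resolution, of length at most $n+1$, and a trivial complex. It
follows that $p_*U(0,b)$ and $p_*U'(0,b)$ split, and that their
direct sum is $p_*\widetilde F_{n+1}(0,b)$. It also follows that
$H^0_*(U)$ and $H^0_*(U')$ are the image and the kernel of
$F_{n+1}\to F_n$. These modules are not free, because $2n+2>n+2$. So
neither $U$ nor $U'$ splits.

The dual of $F$ also resolves a module of finite length. Applying
the same argument to it and using relative duality, we find that
$R^np_*(U\oplus U')(0,b)\cong R^np_*\widetilde F_{n+1}(0,b)$. By
(\ref{table}), $U\oplus U'$ has the cohomology table of
$\widetilde F_{n+1}$. This proves the first assertion. In particular
$U$ and $U'$ satisfy (a), and the inequality follows by applying
Proposition \ref{rank} to each of them.
\end{proof}

We end with the two points which we have not been able to settle.

\begin{question}
Let $n=\min n_k$. Does every numerically split bundle of rank less
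than $\binom{2n+2}{n+1}$ on $\PP^{n_1}\times\cdots\times\PP^{n_r}$
split?
\end{question}

By Theorem \ref{betti}, a positive answer would prove the
Buchsbaum--Eisenbud--Horrocks conjecture for the middle Betti number
of bigraded $S$-modules.

\begin{problem}
Characterize the direct summands of numerically split bundles on a
product of three or more projective spaces.
\end{problem}

\end{document}
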